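\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\knn}{k^\mathrm{nn}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Degree correlations in networks with single edges: a closed-form solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forbidding double edges makes the degrees of adjacent vertices anticorrelated, an effect that Park and Newman calculated in a grand canonical ensemble. Here we treat directly the ensemble of all simple graphs with given degrees. We derive closed-form expressions for the mean neighbor degree, Kendall's rank correlation, and the full joint degree distribution. Our error bounds hold for every degree sequence, and they vanish whenever no single scale of degree holds a finite fraction of the edges. For power laws with exponent $\tau=2+\theta/\ln n$ the correlations survive the limit of large size~$n$. Kendall's coefficient tends to $-(\theta-1+\e^{-\theta})/(\cosh\theta-1)$, and at $\tau=2$ the restriction to single edges by itself makes the network perfectly disassortative. For fixed $2<\tau<3$ we find the exact rate at which the mean of this coefficient vanishes.
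\end{abstract}
\maketitle

\section{Introduction}
To decide whether a pattern seen in a network needs a special explanation, one compares the network with a random graph that has the same degrees. Correlations between the degrees of adjacent vertices are a prominent case~\cite{PVV01,Newman02}. Many technological and biological networks are disassortative, meaning that their hubs connect preferentially to vertices of low degree. On the Internet, for instance, the mean degree $\knn$ of the neighbors of a vertex of degree $k$ decreases roughly as $k^{-\nu}$ with $\nu\simeq0.5$~\cite{PVV01}.

Maslov, Sneppen, and Zaliznyak~\cite{MSZ04} found by simulation that similar behavior appears in a graph drawn uniformly from all simple graphs with the Internet's degrees. Two hubs can share only one edge, so most of their edges must go elsewhere. Park and Newman~\cite{PN03} made this mechanism calculable by passing to a grand canonical ensemble with independent edges. For power laws with exponents $\tau=2.1$, $2.3$, and $2.5$, at the size of the Internet, they obtained $\nu\simeq0.65$, $0.55$, and $0.42$, and negative values of Pearson's correlation coefficient~$r$.

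The limit of large size $n$ at fixed $2<\tau<3$ has since been studied in depth. Stegehuis~\cite{Stegehuis19} proved for three related models that $\knn\propto n^{3-\tau}k^{\tau-3}$ when $n^{(\tau-2)/(\tau-1)}\ll k\ll n^{1/(\tau-1)}$, and van der Hofstad \textit{et al.}~\cite{HHLS20} found the limit law of the rescaled coefficient~$r$. That coefficient is a poor measure for heavy tails, and rank correlations are preferable~\cite{LH13,KSBL25}. These vanish in the same limit, at rates for which van der Hoorn and Litvak gave upper bounds in a directed model~\cite{HL15}. For the uniform ensemble itself, Gao and Ohapkin~\cite{GO23}, extending Ref.~\cite{GHSS20}, obtained the edge probabilities under a condition that covers every fixed $\tau>2$. Mehrdad~\cite{Mehrdad26a,Mehrdad26b} has shown that the uniform and grand canonical ensembles are close when the mean degree is somewhat more than logarithmic in~$n$, and that both are uncorrelated in the limit for sparse graphs with an integrable degree profile.

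In the explicit results among these, the single-edge constraint acts on a vanishing fraction of the edges. That fraction, however, decays only as a power of $n^{\tau-2}$, a number between 2 and 20 for the Internet data of Ref.~\cite{PN03} if $2.1\le\tau\le2.3$. It is known that as $\tau\to2$ the constraint comes to affect vertices of all degrees~\cite{LGKK06}, and that below $\tau=2$ the degrees cannot be realized without a cutoff~\cite{DGB11,BKHJ12}. To our knowledge the correlations in this strongly constrained regime have not been calculated.

In this paper we calculate them, in the uniform ensemble of Maslov \textit{et al.} We give formulas for the mean neighbor degree, Eq.~\eqref{resknn}, for Kendall's coefficient, Eq.~\eqref{reskendall}, and for the joint degree distribution, Eqs.~\eqref{product} and~\eqref{resjoint}. They involve only the degree sequence, with no fugacities to solve for, and each comes with a proved bound on its error at finite size. For power laws they give an exact crossover, controlled by $\theta=(\tau-2)\ln n$, from no correlation at large $\theta$ to perfect anticorrelation at $\theta=0$. We also obtain the leading behavior of the mean of Kendall's coefficient at fixed $2<\tau<3$, Eq.~\eqref{resfixed}.

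\section{Definitions}

\subsection{The ensemble with given degrees}
Fix degrees $k_1,\ldots,k_n\ge1$ that can be realized by a simple graph, and let $M=\sum_vk_v$ be twice the number of edges. We draw a graph uniformly from all simple graphs with these degrees. Its adjacency matrix is $A_{vw}$, and $\Pr$ and $\E$ denote ensemble probabilities and means. Conditioned on its actual degrees, the ensemble of Ref.~\cite{PN03} is of this form, so our bounds apply to it as well.

Give vertex $v$ a set of $k_v$ stubs, and number the stubs $1,\ldots,M$ in nondecreasing order of degree. We write $k(i)$ for the degree of the vertex that owns stub~$i$. If the edges at each vertex are assigned to its stubs at random, the graph becomes a pairing $i\leftrightarrow\pi(i)$ of the stubs. Every simple graph corresponds to $\prod_vk_v!$ pairings, so $\pi$ is uniform over the pairings that give a simple graph. Let $q_k$ be the fraction of stubs with degree $k$, and let $F(k)=\sum_{l\le k}q_l$ for any real~$k$.

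We consider three measures of correlation. The first is the mean degree of the neighbors of a vertex, $\knn_v=k_v^{-1}\sum_wA_{vw}k_w$. The second is Kendall's coefficient
\begin{equation}
r_K=\frac1{M^2}\sum_{i,j}\sgn\bigl[k(i)-k(j)\bigr]\,\sgn\bigl[k(\pi(i))-k(\pi(j))\bigr],
\label{defkendall}
\end{equation}
in which ties contribute zero. The third is the joint distribution $C(k,k')$, the fraction of stubs $i$ with $k(i)\le k$ and $k(\pi(i))\le k'$.

\subsection{Saturated pairs}
Let $P_{vw}=k_vk_w/M$. We call a pair of vertices, or a pair of their stubs, \emph{saturated} if $P_{vw}>1$. The boundary $k_vk_w=M$ is the usual structural cutoff~\cite{BPV04}. Now choose two stubs independently and uniformly, and let $P$ be the value for their vertices. We write $Q$ for probabilities and $\av{\cdots}$ for averages under this choice. They depend on the degree sequence only. The saturated fraction is
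\begin{equation}
\zeta=Q(P>1),
\end{equation}
and our error parameter $\eps$ is the smallest number $\eps\ge M^{-1/2}$ for which
\begin{equation}
Q(\eps<P<1/\eps)\le\eps.
\label{defeps}
\end{equation}
Clearly $\eps\le1$. It is small when few pairs lie \emph{near} the cutoff, however many lie beyond it.

This is so in two broad situations. First, suppose that no octave of degree $(k,2k]$ holds more than a fraction $\gamma$ of the stubs. Given one stub, the event in Eq.~\eqref{defeps} confines the other to $\lceil2\log_2(1/\eps)\rceil$ octaves, so $\eps=O(\gamma\ln(2/\gamma))$.

Second, let $\Delta$ be the largest degree and $J$ the sum of the $\Delta$ largest degrees. If $P>2J/M$, both degrees exceed $2J/\Delta$. Fewer than $\Delta$ vertices have such degrees, so they own at most $J$ stubs, and $\eps\le\max(2J/M,M^{-1/2})$. Thus $\eps\to0$ under the condition $J=o(M)$ of Ref.~\cite{GO23}. That condition forces $\zeta\to0$ as well, whereas the first one does not.

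Call two stubs \emph{linked} if their vertices are equal or adjacent. We now show that linked and saturated are nearly the same property. The number of ordered saturated vertex pairs is $M\av{P^{-1}\one{P>1}}$. Splitting the average at $P=1/\eps$ gives
\begin{equation}
\av{P^{-1}\one{P>1}}\le2\eps.
\label{inverse}
\end{equation}
In any simple graph with our degrees, therefore,
\begin{equation}
\#\{i:\ (i,\pi(i))\text{ saturated}\}\le2\eps M.
\label{fewsat}
\end{equation}
Next, at most $\eps M^2$ ordered stub pairs have $\eps<P\le1$. There are $M+n\le2M$ ordered pairs of equal or adjacent vertices, and each one with $P_{vw}\le\eps$ accounts for at most $\eps M$ stub pairs. Hence, again in any such graph,
\begin{equation}
\#\{(i,j)\text{ linked but not saturated}\}\le3\eps M^2.
\label{fewlinked}
\end{equation}

For the converse we use a switching argument of the standard kind~\cite{McKay81}. Take a graph in which distinct vertices $v,w$ are not adjacent, and choose a neighbor $v'$ of $v$ and a neighbor $w'$ of~$w$. Of the $k_vk_w$ choices, at most $k_v$ have $v'=w'$. At most $M-k_v$ have $v'$ adjacent to $w'$, since $v'\ne v$. For every other choice we may replace the edges $vv',ww'$ by $vw,v'w'$. The original graph can be recovered from the new one and the ordered edge $(v',w')$, for which there are at most $M$ possibilities. So $(k_vk_w-M)\Pr(A_{vw}=0)\le M\Pr(A_{vw}=1)$, which is
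\begin{equation}
\Pr(A_{vw}=0)\le1/P_{vw}.
\label{nonedge}
\end{equation}
By Eq.~\eqref{inverse}, the mean number of ordered stub pairs that are saturated but not linked is then at most $2\eps M^2$. If $D$ counts the ordered stub pairs that have just one of the two properties,
\begin{equation}
\E D\le5\eps M^2.
\label{mismatch}
\end{equation}

\subsection{Edge switches}
The \emph{switch} on stubs $(i,j)$ pairs $i$ with $\pi(j)$ and $j$ with $\pi(i)$. We call it \emph{blocked} if $(i,\pi(j))$ or $(j,\pi(i))$ is linked, and \emph{allowed} otherwise. An allowed switch involves four distinct vertices and produces a simple graph, in which the same switch is allowed and restores~$\pi$. For fixed $(i,j)$ it is therefore a bijection of the set of pairings in which it is allowed.

Consider a sum $W=\sum_{i,j}T_{ij}$ of functions of $\pi$, in which $T_{ij}$ changes sign under an allowed switch on $(i,j)$. Let $Y$ be the part of the sum that comes from blocked pairs. Each allowed term averages to zero, so
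\begin{equation}
\E W=\E Y.
\label{meanbalance}
\end{equation}
Fluctuations can be controlled in the same way. Suppose that $\sum|T_{ij}|\le S$ always, and that no allowed switch changes $W$ by more than~$\Lambda$. Then for any constant $c$,
\begin{equation}
\E|W-c|\le\E|Y-c|+\sqrt{\Lambda S/2}.
\label{balance}
\end{equation}
To prove this, take $\delta>0$ and let $\phi(W)$ be $(W-c)/\delta$ truncated to $[-1,1]$, so that $|W-c|\le(W-c)\phi(W)+\delta/4$. Writing $W'_{ij}$ for the value of $W$ after the switch, the bijection gives
\[
\E\bigl[(W-Y)\phi(W)\bigr]=\tfrac12\,\E\sum_{\text{allowed}}T_{ij}\bigl[\phi(W)-\phi(W'_{ij})\bigr]\le\frac{\Lambda S}{2\delta}.
\]
Also $(Y-c)\phi(W)\le|Y-c|$, and the choice $\delta=\sqrt{2\Lambda S}$ yields Eq.~\eqref{balance}. This is a form of Stein's method of exchangeable pairs~\cite{Chatterjee07}, which Mehrdad has also applied to edge switches~\cite{Mehrdad26b}.

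\section{Predictions and results}

\subsection{Mean degree of neighbors}
Fix a vertex $v$. Let $\eps_v\in(0,1]$ be any number such that the vertices $w$ with $\eps_v<P_{vw}<1/\eps_v$ own at most $\eps_vM$ stubs. Put $\zeta_v=1-F(M/k_v)$ and $X=k_v\knn_v/M$.

The neighbors with $P_{vw}\le\eps_v$ number at most $k_v$ and have degree at most $\eps_vM/k_v$ each. The other neighbors have total degree at most $(\zeta_v+\eps_v)M$. Thus $X\le\zeta_v+2\eps_v$ in every graph.

On the other hand, the vertices with $P_{vw}\ge1/\eps_v$ own at least $(\zeta_v-\eps_v)M$ stubs. By Eq.~\eqref{nonedge}, each of them other than $v$ is a neighbor with probability at least $1-\eps_v$. Thus $\E X\ge\zeta_v-2\eps_v-k_v/M$. Since $|X-\zeta_v|\le(\zeta_v+2\eps_v-X)+2\eps_v$, we conclude that \emph{for every degree sequence and every vertex}
\begin{equation}
\E\,\Bigl|\frac{k_v\knn_v}{M}-\bigl[1-F(M/k_v)\bigr]\Bigr|\le6\eps_v+\frac{k_v}{M}.
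\label{resknn}
\end{equation}

\subsection{Rank correlation}
Let $T_{ij}$ be the summand in Eq.~\eqref{defkendall}. It changes sign under a switch on $(i,j)$, and we may take $S=M^2$. A switch alters $\pi$ at four stubs and hence alters at most $8M$ terms, so we may take $\Lambda=16M$.

It remains to estimate~$Y$. Let $I_{ij}$ be the indicator that $(i,\pi(j))$ is saturated, so that $\sum_{i,j}I_{ij}=\zeta M^2$. Replacing ``linked'' by ``saturated'' affects at most $2D$ terms, so $Y$ differs by at most $2D$ from $\sum_{i,j}T_{ij}\max(I_{ij},I_{ji})$.

Suppose that neither of the edges at $i$ and $j$ is saturated, and that $I_{ij}=1$. Then $k(i)k(\pi(j))$ exceeds both $k(i)k(\pi(i))$ and $k(j)k(\pi(j))$. Hence $k(\pi(j))>k(\pi(i))$ and $k(i)>k(j)$, which give $T_{ij}=-1$ and $I_{ji}=0$. The case $I_{ji}=1$ is symmetric. Therefore
\[
T_{ij}\max(I_{ij},I_{ji})=-I_{ij}-I_{ji}
\]
unless one of the two edges is saturated. By Eq.~\eqref{fewsat} there are at most $4\eps M^2$ such exceptions, and each costs at most~3.

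With Eq.~\eqref{mismatch} this gives $\E|Y+2\zeta M^2|\le22\eps M^2$. As $\sqrt{\Lambda S/2}\le3\eps M^2$, Eq.~\eqref{balance} shows that \emph{for every degree sequence}
\begin{equation}
\E\,|r_K+2\zeta|\le25\eps.
\label{reskendall}
\end{equation}
Kendall's coefficient is minus twice the saturated fraction, up to an error of order~$\eps$.

\subsection{Joint degree distribution}
\label{secjoint}
Let $b_i$ be the number of stubs that are not saturated with stub~$i$. It is nonincreasing in $i$, and each of the conditions $j\le b_i$ and $i\le b_j$ says that $(i,j)$ is unsaturated. Define
\[
h_i=i+b_i-M,\qquad N(x,y)=\#\{j\le x:\ \pi(j)\le y\}.
\]
By inclusion and exclusion, $N(x,y)=x+y-M+\#\{j>x:\pi(j)>y\}$. If $x\ge b_y$ or $y\ge b_x$, the last term counts only saturated edges. Writing $z_+=\max(z,0)$, we get from Eq.~\eqref{fewsat}
\begin{equation}
0\le N(x,y)-(x+y-M)_+\le2\eps M\qquad(x\ge b_y\text{ or }y\ge b_x).
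\label{outside}
\end{equation}
In particular, $U_i=N(i,b_i)$ satisfies $h_i\le U_i\le h_i+2\eps M$.

The main work is the case $x<b_y$. Fix $x$ and $y$, and put $t=b_y$. Below, $i$ ranges over $x<i\le t$, so that $y\le b_i$. Write $N_i=N(i,y)$ and $\chi_i=N_i-N_{i-1}=\one{\pi(i)\le y}$. The idea is that stub $i$ picks its partner uniformly from the roughly $h_i$ unsaturated partners not taken by higher stubs, so that $\chi_i$ is on average $N_i/h_i$. We will not assume this, but will bound the total error that it incurs.

Since $h_i$ may be small or negative, we introduce $\eta=\sqrt\eps\,M\ge1$ and $g_i=\max(h_i,\eta)$. Using $\eps M\le\eta$, we have
\begin{equation}
|g_i-U_i|\le2\eta,\qquad N_i\le U_i\le3g_i.
\label{gbounds}
\end{equation}
Define weights by
\[
R_x=1,\qquad R_i=R_{i-1}(1-1/g_i),\qquad\omega_i=R_{i-1}-R_i=R_{i-1}/g_i.
\]
They satisfy $\sum_i\omega_i\le1$ and $0\le\omega_i\le1/g_i\le1/\eta$. Summing $R_iN_i-R_{i-1}N_{i-1}$ over $i$ gives the exact identity
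\begin{equation}
R_tN_t-N_x=\sum_i\omega_i\,(g_i\chi_i-N_i).
\label{telescope}
\end{equation}

We compare the right-hand side with the sum $W$ of the terms
\begin{equation}
T_{ij}=\omega_i\,\one{j\le i}\,\one{\pi(i)\le b_i}\,\one{\pi(j)\le b_i}\,\bigl(\one{\pi(i)\le y}-\one{\pi(j)\le y}\bigr),
\end{equation}
where $T_{ij}=0$ for $i$ outside its range. These terms change sign under a switch on $(i,j)$. Because $y\le b_i$, the sum over $j$ gives
\[
W=\sum_i\omega_i\,(U_i\chi_i-N_i)+\sum_i\omega_iN_i\,\one{\pi(i)>b_i}.
\]
By Eq.~\eqref{gbounds}, the first sum is within $2\eta$ of the right-hand side of Eq.~\eqref{telescope}. The second has at most $2\eps M$ nonzero terms, by Eq.~\eqref{fewsat}, each of size at most~3. Hence
\begin{equation}
|R_tN_t-N_x-W|\le8\eta.
\label{compare}
\end{equation}

We now apply Eq.~\eqref{balance} with $c=0$, which requires bounds on $Y$, $S$, and~$\Lambda$. If $T_{ij}\ne0$, then $\pi(j)\le b_i$ and $\pi(i)\le b_i\le b_j$, so both of the pairs that the switch would create are unsaturated. By Eq.~\eqref{fewlinked}, at most $6\eps M^2$ such switches are blocked, and $|Y|\le6\eps M^2/\eta=6\eta$.

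Next, $\sum_j|T_{ij}|\le\omega_iU_i\le3$ and $\sum_i|T_{ij}|\le1$. The second bound allows $S=M$. A switch changes only terms in which $i$ or $j$ is one of four stubs, and these terms have total size at most $16$ both before and after it, so $\Lambda=32$. Thus $\E|W|\le6\eta+4\sqrt M\le10\eta$. Equation~\eqref{outside} puts $N_t$ within $2\eta$ of $(h_y)_+$, and with Eq.~\eqref{compare} we obtain
\begin{equation}
\E\,\bigl|N_x-R_t\,(h_y)_+\bigr|\le20\eta.
\label{regularized}
\end{equation}

Finally we remove the cutoff $\eta$ from the product. Let $\hat h_i=\max(h_i,1)$, and define
\[
N^*_t=(h_y)_+,\qquad N^*_{i-1}=N^*_i\,(1-1/\hat h_i).
\]
Then $N^*_i\le\hat h_i$ by downward induction. It holds at $i=t$ because $h_y=t+y-M\le h_t$, and it passes from $i$ to $i-1$ because $h_{i-1}\ge h_i-1$. So the increments $\chi^*_i=N^*_i-N^*_{i-1}=N^*_i/\hat h_i$ lie in $[0,1]$. The identity~\eqref{telescope}, applied to $N^*$, reads
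\[
R_t\,(h_y)_+-N^*_x=\sum_i\omega_i\,(g_i-\hat h_i)\,\chi^*_i,
\]
which lies between $0$ and~$\eta$. Therefore $\E|N_x-N^*_x|\le21\eta$.

To express this in terms of degrees, let
\begin{equation}
H(k)=F(k)+F(M/k)-1.
\end{equation}
Across the stubs of degree $l$, the number $h_i$ rises in unit steps to $MH(l)$. The factors $1-1/\hat h_i$ for these stubs therefore multiply to $1-q_l/H(l)$ if $H(l)>q_l$, and to zero otherwise. Taking $x=MF(k)$ and $y=MF(k')$, we arrive at the prediction
\begin{equation}
C^*(k,k')=
\begin{cases}
\displaystyle H(k')_+\prod_{k<l\le M/k'}\Bigl(1-\frac{q_l}{\max[H(l),q_l]}\Bigr)&\text{for }kk'\le M,\\[3ex]
\bigl[F(k)+F(k')-1\bigr]_+&\text{for }kk'>M,
\end{cases}
\label{product}
\end{equation}
where the product runs over degrees $l$ that occur in the sequence. We have proved that \emph{for every degree sequence, and any degrees $k,k'$ occurring in it,}
\begin{equation}
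\E\,\bigl|C(k,k')-C^*(k,k')\bigr|\le21\sqrt\eps.
\label{resjoint}
\end{equation}
This is the central result of the paper. If no pair is saturated, then $H=F$ and the product collapses to the uncorrelated form $F(k)F(k')$.

Products of this type are familiar in statistics, from quasi-independent contingency tables~\cite{Goodman68} and from Lynden-Bell's estimator for truncated data~\cite{LB71}. Their continuum version is the maximum-entropy distribution with given marginals on one side of a curve~\cite{BDDF18}. The new content of Eq.~\eqref{resjoint} is that random simple graphs obey this law, with the structural cutoff as the curve.

\subsection{Example: power laws with exponent near two}
For a degree distribution $p_k\propto k^{-\tau}$, the number of stubs per unit of $s=\ln k/\ln n$ is proportional to $\e^{-\theta s}$, where $\theta=(\tau-2)\ln n$. We accordingly let $n\to\infty$ with $\theta$ tending to a finite limit, and assume only that
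\begin{equation}
\frac{\ln M}{\ln n}\to1,\qquad F(n^s)\to F_\theta(s)=\frac{1-\e^{-\theta s}}{1-\e^{-\theta}}\quad(0\le s\le1),
\label{window}
\end{equation}
with $F_0(s)=s$. As $F_\theta$ is continuous, the convergence is uniform and the largest fraction of stubs in an octave tends to zero. Hence $\eps$, $\max_v\eps_v$, and $\max_lq_l$ can all be taken to vanish. In contrast $J/M\to1$, so the condition of Ref.~\cite{GO23} fails.

The limit of $H(n^s)$ is $(1-\e^{-\theta s})(1-\e^{-\theta(1-s)})/(1-\e^{-\theta})$. For $\theta<0$ and $0<s<1$ this is negative, contradicting $h_i\ge U_i-2\eps M\ge-2\eps M$, and so no simple graph exists, in line with Refs.~\cite{DGB11,BKHJ12}. For every $\theta\ge0$ an example is
\begin{equation}
k_v=\min\bigl(\lfloor n/2\rfloor,\lfloor(n/v)^{1/(\tau-1)}\rfloor\bigr),\qquad\tau=2+\theta/\ln n,
\label{example}
\end{equation}
with one degree raised from 1 to 2 if the sum is odd. Substituting $v=n^{1-s}$ in $\sum_vk_v$ verifies Eq.~\eqref{window}, since the rounding and the cap change the sum by only $O(n)$ and $M$ is of order $n\ln n$.

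These degrees are realizable for large $n$. By the Erd\H os--Gallai criterion it suffices that $\sum_{v\le j}(k^*_v-k_v)\ge j$ whenever $k_j\ge j$, where $k^*_v$ is the number of degrees that are at least~$v$~\cite{ZZ92}. Such $j$ are at most $n^{1/\tau}$. For $v\le n^{1/\tau}$ we have $k^*_v\ge\lfloor nv^{1-\tau}\rfloor\ge k_v$, and the first term alone is $k^*_1-k_1\ge n/2\ge j$.

All limits in the rest of this subsection hold in probability, and formulas at $\theta=0$ are read as limits. Since $1-F_\theta(1-s)=(\e^{\theta s}-1)/(\e^\theta-1)$, Eq.~\eqref{resknn} gives, for any vertex of degree~$k$,
\begin{equation}
\knn=\frac Mk\,\Bigl[\frac{k^{\tau-2}-1}{n^{\tau-2}-1}+o(1)\Bigr].
\label{knnwindow}
\end{equation}
At $\tau=2$ the fraction becomes $\ln k/\ln n$. For $k^{\tau-2}\gg1$ it reproduces the dependence $k^{\tau-3}$ of Ref.~\cite{Stegehuis19}.

The saturated fraction tends to the probability that two independent samples from $F_\theta$ sum to more than one. With $a=\e^{-\theta}$, this is
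\[
\int_0^1\frac{\theta\e^{-\theta s}}{1-a}\,\frac{\e^{-\theta(1-s)}-a}{1-a}\,\dd s=\frac{a(\theta-1+a)}{(1-a)^2},
\]
and Eq.~\eqref{reskendall} gives
\begin{equation}
r_K\to-\frac{\theta-1+\e^{-\theta}}{\cosh\theta-1}.
\label{kendallwindow}
\end{equation}
The limit is negative for all $\theta\ge0$. It equals $-1$ at $\theta=0$ and behaves as $-2\theta\e^{-\theta}$ for large~$\theta$.

The joint distribution is elementary too. Let $\theta>0$, and suppose $F(k)\to u$ and $F(k')\to u'$, both in $(0,1)$. Then
\[
F(M/k)\to b(u)=\frac{1-u}{1-(1-a)u},\qquad H(k)\to(1-a)\,u\,b(u).
\]
For $u<b(u')$ the values $H(l)$ in Eq.~\eqref{product} stay bounded away from zero while $q_l\to0$. The product therefore tends to the exponential of
\[
-\int_u^{b(u')}\frac{\dd z}{(1-a)\,z\,b(z)}=-\frac1{1-a}\int_u^{b(u')}\Bigl(\frac1z+\frac a{1-z}\Bigr)\dd z.
\]
Doing the integral, and using $b(u')/[1-b(u')]=(1-u')/(au')$, we find that $C(k,k')$ converges to
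\begin{equation}
C_\theta(u,u')=
\begin{cases}
\displaystyle(1-a)\,uu'\Bigl[\frac{a\,uu'}{(1-u)(1-u')}\Bigr]^{a/(1-a)}&\text{if }a\,uu'\le(1-u)(1-u'),\\[2ex]
u+u'-1&\text{otherwise.}
\end{cases}
\label{copula}
\end{equation}
The two expressions agree on the boundary, where convergence follows from monotonicity. For $\theta=0$ we have $H\to0$, and Eq.~\eqref{product} gives directly $C_0=(u+u'-1)_+$.

Ties are negligible here, so Spearman's coefficient tends to $12\iint C_\theta\,\dd u\,\dd u'-3$. This is negative for every $\theta$, because $C_\theta<uu'$, and it equals $-1$ at $\theta=0$. Thus at $\tau=2$ the degree ranks at the two ends of an edge are perfectly anticorrelated in the limit: for all but a vanishing fraction of the edges, the two degrees multiply to $n^{1+o(1)}$.

\subsection{Example: power laws with fixed exponent}
For fixed $2<\tau<3$ the coefficient $r_K$ tends to zero, and Eq.~\eqref{reskendall} is too coarse to give its leading behavior. We can get this from Eq.~\eqref{meanbalance}. Put $\alpha=\tau-2$ and $k_c=n^{1/(\tau-1)}$. Assume that $M$ is of order $n$, that $\Delta=O(k_c)$, that $1-F(k)=O(k^{-\alpha})$ for all $k$, and that
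\begin{equation}
1-F(k)\sim Bk^{-\alpha}\qquad\text{for }1\ll k\ll k_c,
\end{equation}
where $B>0$ is a constant and $\sim$ means that the ratio tends to one. Then $J\le\Delta\ln n+M[1-F(\ln n)]=o(M)$, and $\sum_vk_v^2=O(M\Delta^{1-\alpha})=o(M^{2-\alpha})$.

We use Theorem~1 of Gao and Ohapkin~\cite{GO23}. When $J=o(M)$ it gives, uniformly over distinct $v,w,v'$,
\begin{equation}
\Pr(A_{vw}=1)\sim\frac{P_{vw}}{1+P_{vw}},\qquad\Pr(A_{vv'}=1\mid A_{vw}=1)=O(P_{vv'}).
\label{go}
\end{equation}

In Eq.~\eqref{defkendall}, let the stubs $i,\pi(i),j,\pi(j)$ belong to $v,v',w',w$ respectively, so that $T_{ij}=\sgn(k_v-k_{w'})\sgn(k_{v'}-k_w)$. Apart from at most $2\sum_vk_v^2$ terms with $v=w$ or $v'=w'$, the indicator of a blocked switch is $A_{vw}+A_{v'w'}-A_{vw}A_{v'w'}$. The product contributes nothing to the sum over all $(i,j)$, since exchanging $v'$ and $w$ preserves $A_{vv'}A_{w'w}A_{vw}A_{v'w'}$ and reverses the sign of $T_{ij}$. The other two parts contribute equally. Hence
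\[
Y=2\sum_{i,j}T_{ij}A_{vw}+o(M^{2-\alpha}).
\]

This sum has $\sum_{v,w}A_{vw}k_vk_w$ terms with $A_{vw}=1$. Each equals $-1$ unless $k_{v'}\ge k_w$ or $k_{w'}\ge k_v$, and by symmetry we need only count the first kind of exception. Those with $v'=w$ number $\sum_wk_w^2$. By Eq.~\eqref{go}, the mean number of the others is
\[
O\Bigl(\sum_{v,w}\min(P_{vw},1)\,k_vk_w\,k_w^{-\alpha}\Bigr)=O(M^{2-\alpha}).
\]
Here we used $M^{-1}\sum_vk_v\min(P_{vw},1)=\int_0^1[1-F(zM/k_w)]\,\dd z=O((k_w/M)^\alpha)$. It follows that
\begin{equation}
\E r_K=-[2+o(1)]\,\Bigl\langle\frac P{1+P}\Bigr\rangle+O(M^{-\alpha}).
\label{fermi}
\end{equation}

To evaluate the average, write it as $\int_0^\infty Q(P>z)(1+z)^{-2}\,\dd z$, with
\[
Q(P>z)=\sum_kq_k\,[1-F(zM/k)].
\]
Each octave of $k$ contributes $O((zM)^{-\alpha})$. So the sum is $O((zM)^{-\alpha}\ln n)$ uniformly in $z$, which justifies taking the limit inside the integral.

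For fixed $z$, only $O(\ln\ln n)$ octaves contribute outside the range $(M/k_c)\ln n<k\le k_c/\ln n$. Inside it, $1-F(zM/k)\sim B(k/zM)^\alpha$, and summation by parts gives $\sum q_kk^\alpha\sim\alpha B\ln(k_c^2/M)$. Thus $Q(P>z)\sim\alpha B^2(zM)^{-\alpha}\ln(k_c^2/M)$. Since $\int_0^\infty z^{-\alpha}(1+z)^{-2}\,\dd z=\pi\alpha/\sin\pi\alpha$, we obtain
\begin{equation}
\E r_K\sim-2B^2\,\frac{3-\tau}{\tau-1}\,\frac{\pi(\tau-2)^2}{\sin\pi(\tau-2)}\,M^{2-\tau}\ln n.
\label{resfixed}
\end{equation}

The two regimes share one formula. The difference between $P/(1+P)$ and $\one{P>1}$ is at most $\min(P,1/P)$, so $\av{P/(1+P)}$ is within $2\eps$ of~$\zeta$. To leading order, then, $\E r_K$ is minus twice the average of Park and Newman's Fermi function over pairs of stubs, both at fixed $2<\tau<3$ and throughout the crossover.

\subsection{Comparison with the Internet}
The data used in Ref.~\cite{PN03} have $n=10\,697$, so the exponents $\tau=2.1$, $2.3$, and $2.5$ correspond to $\theta\simeq0.9$, $2.8$, and $4.6$. These values are in the crossover range. The leading term of Eq.~\eqref{knnwindow} has the local exponent
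\begin{equation}
\nu(k)=3-\tau-\frac{\tau-2}{k^{\tau-2}-1},
\end{equation}
which lies below the asymptotic value $3-\tau$ and increases with~$k$. Both features are seen in the curves of Park and Newman. Averaged in $\ln k$ from $k=10$ to $k=1000$, it equals $0.71$, $0.58$, and $0.42$ for the three exponents. Their values were $0.65$, $0.55$, and $0.42$, while the asymptotic ones are $0.9$, $0.7$, and $0.5$. This comparison is only illustrative. The range of $k$ is our choice, their power law was imposed on fugacities, and our error bounds are not small at this size.

Pearson's coefficient misses the crossover entirely. It is given by
\[
r=\frac{\sum_{v,w}A_{vw}k_vk_w-(\sum_vk_v^2)^2/M}{\sum_vk_v^3-(\sum_vk_v^2)^2/M}.
\]
For the degrees~\eqref{example}, the sums $\sum_vk_v^2$ and $\sum_vk_v^3$ are of order $n^2$ and $n^3$, while the first term of the numerator is at most $M^2$. Hence $r\sim-(\sum_vk_v^2)^2/(M\sum_vk_v^3)$, which is of order $1/\ln n$, for \emph{every} simple graph with these degrees. This is the insensitivity identified in Refs.~\cite{LH13,KSBL25}. It suggests that rank correlations are the better test of how much of the Internet's disassortativity is due to single edges.

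\section{Discussion and conclusions}
We have calculated the degree correlations of a uniformly random simple graph directly from its degree sequence. Whenever few pairs of stubs lie near the structural cutoff, the graph has a simple description. Vertices whose degrees multiply to more than $M$ are almost always adjacent, but the edges between them are a negligible fraction of the total. The remaining edges are distributed as independently as the cutoff permits, according to Eq.~\eqref{product}, and Kendall's coefficient is minus twice the saturated fraction.

For power laws, this shows that the disassortativity caused by single edges need not vanish with increasing size. It does so at fixed $\tau>2$, at the rate~\eqref{resfixed} when $\tau<3$. It remains finite when $(\tau-2)\ln n$ is finite, and it is as strong as possible at $\tau=2$.

Our formulas do not cover degree sequences in which a finite fraction of stub pairs have $P$ of order one, such as those of dense graphs. There the full shape of the Fermi function matters, and the fugacities must in general be found from nonlinear equations. We have also not determined the corrections to Eqs.~\eqref{knnwindow}--\eqref{copula}, which would be needed for a quantitative test on networks of the Internet's size.

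\begin{thebibliography}{99}
\bibitem{PVV01} R. Pastor-Satorras, A. V\'azquez, and A. Vespignani, Phys. Rev. Lett. \textbf{87}, 258701 (2001).
\bibitem{Newman02} M. E. J. Newman, Phys. Rev. Lett. \textbf{89}, 208701 (2002).
\bibitem{MSZ04} S. Maslov, K. Sneppen, and A. Zaliznyak, Physica A \textbf{333}, 529 (2004).
\bibitem{PN03} J. Park and M. E. J. Newman, Phys. Rev. E \textbf{68}, 026112 (2003); cond-mat/0303327.
\bibitem{Stegehuis19} C. Stegehuis, J. Appl. Probab. \textbf{56}, 672 (2019); arXiv:1709.01085.
\bibitem{HHLS20} R. van der Hofstad, P. van der Hoorn, N. Litvak, and C. Stegehuis, Adv. Appl. Probab. \textbf{52}, 1035 (2020); arXiv:1712.08097.
\bibitem{LH13} N. Litvak and R. van der Hofstad, Phys. Rev. E \textbf{87}, 022801 (2013).
\bibitem{KSBL25} M. Kaufmann, U. Schaller, T. Bl\"asius, and J. Lengler, arXiv:2508.04608.
\bibitem{HL15} P. van der Hoorn and N. Litvak, Phys. Rev. E \textbf{92}, 022803 (2015).
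\bibitem{GO23} P. Gao and Y. Ohapkin, Random Struct. Algorithms \textbf{62}, 911 (2023); arXiv:2007.02216.
\bibitem{GHSS20} P. Gao, R. van der Hofstad, A. Southwell, and C. Stegehuis, Electron. J. Combin. \textbf{27}, P3.19 (2020).
\bibitem{Mehrdad26a} B. Mehrdad, arXiv:2611.02191.
\bibitem{Mehrdad26b} B. Mehrdad, arXiv:2611.02187.
\bibitem{LGKK06} J.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, Eur. Phys. J. B \textbf{49}, 231 (2006).
\bibitem{DGB11} C. I. Del Genio, T. Gross, and K. E. Bassler, Phys. Rev. Lett. \textbf{107}, 178701 (2011).
\bibitem{BKHJ12} Y. Baek, D. Kim, M. Ha, and H. Jeong, Phys. Rev. Lett. \textbf{109}, 118701 (2012).
\bibitem{BPV04} M. Bogu\~n\'a, R. Pastor-Satorras, and A. Vespignani, Eur. Phys. J. B \textbf{38}, 205 (2004).
\bibitem{McKay81} B. D. McKay, Congr. Numer. \textbf{33}, 213 (1981).
\bibitem{Chatterjee07} S. Chatterjee, Probab. Theory Relat. Fields \textbf{138}, 305 (2007).
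\bibitem{Goodman68} L. A. Goodman, J. Am. Stat. Assoc. \textbf{63}, 1091 (1968).
\bibitem{LB71} D. Lynden-Bell, Mon. Not. R. Astron. Soc. \textbf{155}, 95 (1971).
\bibitem{BDDF18} C. Butucea, J.-F. Delmas, A. Dutfoy, and R. Fischer, Bernoulli \textbf{24}, 115 (2018); arXiv:1509.02019.
\bibitem{ZZ92} I. E. Zverovich and V. E. Zverovich, Discrete Math. \textbf{105}, 293 (1992).
\end{thebibliography}

\end{document}
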